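\documentclass[10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ja}{\langle a\rangle}

\begin{document}

\title{Self-Consistent Caustics Give the ``Batman'' Profile Without a Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M-shaped far field of a beam in a defocusing nonlocal medium has been described by linearizing the propagation equation and truncating a Gamow vector. Here we derive it from the nonlinear equation, with error estimates and no adjustable window. For a smooth response we follow the highly nonlocal limit beyond the range of the reversed oscillator and through any ray crossing, and prove that the tails of the beam fold into lateral caustics. For the exponential response we prove that, on an explicit range before breaking, the far field has exactly two Airy peaks with internal fringes. At fixed scaled length their spacing grows with the power as $P^{1/6}$, rather than $P^{1/4}$.
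\end{abstract}

\maketitle

\noindent Dispersive shock waves occur in fluids, plasmas, condensates and optics, and inverse scattering is generally unavailable when the nonlinearity is nonlocal. The standard example is a laser beam in a thermal liquid \cite{Ghofraniha,Barsi}. It develops two lateral peaks, the ``Batman ears'', with oscillations on their inner side. Hydrodynamic and Vlasov models identify the peaks with a collapse of the density \cite{Xu}, but contain no fringes. Modulation theory treats step inputs \cite{Smyth}. Ray interference explains the rings behind a thin sample \cite{Thin}, and an Airy caustic has been observed and modeled in a thick one \cite{Karpov}. To our knowledge, these descriptions come without error estimates. Maslov's self-consistent theory \cite{Maslov} passes through caustics when the response is smooth and the beam is comparable to it in width. For a narrow beam, the theorems of Refs.~\cite{APPP,Cao} stop while it is still narrow. Its conversion into an extended wave, at the Ehrenfest time, has been analyzed for linear equations \cite{SVT,Taboada}.

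Braidotti, Gentilini and Conti \cite{BGC} obtained a closed formula for the far field, which has since been reviewed and whose method has been applied to anisotropic shocks \cite{Marcucci}. They replace the medium by a reversed harmonic oscillator (RHO) \cite{Gentilini}, keep its fundamental Gamow vector (GV), and cut it with a rectangular window. Since the RHO maps Gaussians to Gaussians, the ears in that formula come from the window, which is supplied by hand.

Here we prove that the nonlinear dynamics creates the edge, the ears and the internal undulations by itself. The main step is to carry a narrow beam past the Ehrenfest time in its own evolving potential. All the GVs then combine into the amplitude of a family of interacting rays, and the ears are caustics of this family.\\

\noindent In the normalized variables of Ref.~\cite{BGC}, a beam of power $P$ obeys
\begin{equation}
i\psi_z+\tfrac12\psi_{xx}-P(K*|\psi|^2)\psi=0,\qquad \psi|_{z=0}=\psi_0,\qquad \|\psi_0\|=1 ,
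\label{nls}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. The kernel $K$ has unit integral, width $\sigma$ and shape $\kappa$. We define $\gamma$ by $PK(x)=\gamma^2\sigma^2\kappa(x/\sigma)$, so that $\gamma^2\propto P/\sigma^3$. With $y=x/\sigma$, $t=\gamma z$ and $u=\sqrt\sigma\,\psi$,
\begin{equation}
i\ep u_t+\tfrac12\ep^2u_{yy}=Vu,\qquad V=\kappa*|u|^2,\qquad \ep=\frac1{\gamma\sigma^2}\propto(P\sigma)^{-1/2}.
\label{scaled}
\end{equation}
The far field at wavenumber $k=\gamma\sigma p$ is $\hat u(p)=(2\pi\ep)^{-1/2}\int ue^{-ipy/\ep}dy$, with $u$ taken at the exit of the sample. We shall express it through rays with label $a$, position $X$, tilt $\Xi=X_t$ and amplitude $g(a)$:
\begin{equation}
X_{tt}(t,a)=-\int\kappa'\big(X(t,a)-X(t,a')\big)\,d\mu(a'),\qquad d\mu=|g|^2da .
\label{rays}
\end{equation}
Below, $\ep\to0$, the numbers $\eta>0$ and $N$ are arbitrary, and $\ja=(1+a^2)^{1/2}$. Constants may depend on everything that is held fixed, but not on $\ep$.

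We first explain how rays determine the far field. We regard Eq.~(\ref{scaled}) as a linear equation whose potential is that of the \emph{exact} solution. Suppose that the following conditions hold on an interval of fixed length ending at the exit. They will be proved below for each medium.

\begin{itemize}
\item[(A)] All $y$ derivatives of $V$ are bounded.
\item[(B)] At the start, $\|yu\|+\|\ep u_y\|\le C$ and $u=Ae^{iS/\ep}+O(\ep^N)$ in $L^2$. Here $A$ is bounded in the Schwartz class, and $S_y$ is bounded with all its derivatives.
\item[(C)] The trajectories $(X^\ep,\Xi^\ep)$ of $p^2/2+V$ that leave the curve $p=S_y$ have labels $a\in\mathbb R$ with these properties. On bounded sets of labels, they and their $a$ derivatives are within $O(\ep^{1-\eta})$ of an odd solution of Eq.~(\ref{rays}). At the start, $X_a>0$ and $A(X^\ep)(X^\ep_a)^{1/2}=g+O(\ep^{1-\eta})$. At the exit, $\Xi^\ep\to\pm c$ as $a\to\pm\infty$ and $\ep\to0$, for some $c\ge0$.
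\end{itemize}

We use two standard linear results. Their constants involve finitely many of the bounds in (A) and (B), so $V$, $A$ and $S$ may depend on $\ep$.

The first is Egorov's theorem \cite{Zworski}. Let $q(y,p)$ be bounded with all its derivatives. Up to $O(\ep^N)$, the Heisenberg evolution of its quantization has the symbol $q\circ\text{flow}+O(\ep)$, supported where $q\circ\text{flow}$ is. Under (B), the mean value is therefore
\begin{equation}
\langle q\rangle=\int q(X^\ep,\Xi^\ep)\,|A(y_0)|^2dy_0+O(\ep),
\label{egorov}
\end{equation}
where $y_0$ is the starting point of the ray. Moreover, a portion of $A$ whose exit tilts stay away from $p$ contributes $O(\ep^N)$ to $\hat u$ near $p$.

The second is the WKB--Maslov construction \cite{MF}. If $A$ is supported on a short arc of rays with $X_a\ne0$ at the exit, the exit field is $Be^{i\Theta/\ep}+O(\ep^N)$, whatever caustics were crossed. Here $B$ is bounded in $C_c^\infty$, $\Theta'(X^\ep)=\Xi^\ep$, and $B(X^\ep)|X^\ep_a|^{1/2}$ keeps its initial value up to $O(\ep)$. The Maslov phase is included in $\Theta$. If $\Xi_a\neq0$, the same holds for $\hat u$, with $\Xi^\ep$ in place of $X^\ep$ and $\Theta'(\Xi^\ep)=-X^\ep$.

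The $O(\ep^N)$ errors in $\hat u$ are also pointwise, by Sobolev's inequality, because their $p$ derivatives are $O(1/\ep)$ in $L^2$.

Let $p\ne\pm c$ be a regular value of the exit tilt. Then $\Xi(a)=p$ has finitely many roots $a_j$. Cutting $A$ around them gives, locally uniformly in $p$,
\begin{equation}
\hat u(p)=\sum_j\frac{g(a_j)}{|\Xi_a(a_j)|^{1/2}}\,e^{i\Theta_j(p)/\ep}+O(\ep^{1-\eta}),\qquad
\Theta_j'=-X_j+O(\ep^{1-\eta}),
\label{bulk}
\end{equation}
with $X_j=X(a_j)$. The $X_j$ are distinct, since the flow is a diffeomorphism of phase space. Each pair of rays thus produces fringes of period $2\pi\ep/|X_i-X_j|$. Beyond $p_*=\sup\Xi$ there are no rays, and $\hat u=O(\ep^N)$.

Suppose now that $p_*>c$, and that it is attained at finitely many points $a_j$, each of finite order. There $\Xi_a=0$, so $X_a\ne0$, and the ray curve is $p=p_*-\beta_j(y-X_j)^{2\nu_j}+\dots$ with $\beta_j>0$. Put $\nu=\max\nu_j$, $d=\ep^{1/(2\nu+1)}$, $p=p_*+\xi\ep/d$ and $y=X_j+d\zeta$. For $\nu_j=\nu$, the $\zeta$ derivative of the Fourier phase $(\Theta-py)/\ep$ is
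\[
-\xi-\beta_j\zeta^{2\nu}\,[1+O(d\zeta)]+O(d\ep^{-\eta}).
\]
It converges for bounded $\zeta$ if $\eta$ is small. One integration by parts bounds the part $|\zeta|>R$ of the integral by $C/R$. The same argument shows that the points with $\nu_j<\nu$ contribute at a smaller order. Hence, uniformly for bounded $\xi$,
\begin{equation}
\hat u=\frac{d}{\sqrt{2\pi\ep}}\bigg[\sum_{\nu_j=\nu}\frac{g(a_j)\,e^{i\vartheta_j-i\xi X_j/d}}{|X_a(a_j)|^{1/2}}
\int \exp\Big(-i\xi\zeta-\frac{i\beta_j\zeta^{2\nu+1}}{2\nu+1}\Big)d\zeta+o(1)\bigg],
\label{edge}
\end{equation}
where the real phases $\vartheta_j$ do not depend on $\xi$. The integrals are nonzero at $\xi=0$, and the cross terms in $|\hat u|^2$ average out over $|\xi|\le1$. If $g(a_j)\neq0$, the peak intensity is therefore of order $d^2/\ep\ge\ep^{-1/3}$. For a single nondegenerate maximum $a_*$, Eq.~(\ref{edge}) becomes
\begin{equation}
|\hat u(p)|^2=\frac{2\pi|g(a_*)|^2}{\ep^{1/3}\beta^{2/3}|X_a(a_*)|}
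\bigg[\mathrm{Ai}^2\Big(\frac{p-p_*}{\ep^{2/3}\beta^{1/3}}\Big)+o(1)\bigg],\qquad
\beta=\frac{|\Xi_{aa}(a_*)|}{2X_a(a_*)^2}.
\label{airy}
\end{equation}
These are the classical caustic forms. Our task is to establish (A)--(C) for the nonlinear problem and to show that the maximum exists.\\

\noindent We begin with the highly nonlocal limit, $\sigma\to\infty$ at fixed $\gamma$. Let $\kappa$ be smooth, even and nonincreasing for $y>0$, with
\begin{equation}
|\kappa''|\le1=-\kappa''(0),\qquad \kappa^{(n)}=O(e^{-\lambda|y|})\ \ (n\ge0),\qquad \lambda>2/c,\qquad c=\sqrt{2\kappa(0)} .
\label{kernel}
\end{equation}
The Gaussian response $\kappa=e^{-y^2/2}$, used for thermal media in Refs.~\cite{Barsi,Xu}, is an example. The input is any normalized even Schwartz function. Condition (A) is automatic, because $\|u\|=1$. We set $L=\ln\sigma$ and $s=t-L$, and place the exit at $s=\tau$, where $\tau$ is any fixed real number.

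Expanding $\kappa$ to second order gives the RHO $(-\partial_x^2-\gamma^2x^2)/2$. Its GVs are $\mathfrak f_n^\pm\propto e^{\mp i\gamma x^2/2}H_n(\sqrt{\pm i\gamma}\,x)$. The ray amplitude will be
\begin{equation}
g(a)=e^{i\partial_a^2/4\gamma}\big(e^{-i\gamma a^2/2}\psi_0\big)
=\sqrt{\frac{\gamma}{i\pi}}\int e^{i\gamma(x^2/2-2ax+a^2)}\psi_0(x)\,dx .
\label{g}
\end{equation}
The generating function of the Hermite polynomials shows that $g^{(n)}(0)\propto\langle\mathfrak f_n^+|\psi_0\rangle$. Thus $g$ collects all the Gamow coefficients. For $\psi_0=\pi^{-1/4}e^{-x^2/2}$, the measure $\mu$ is Gaussian with variance $(1+\gamma^{-2})/8$.

We first control the potential and the phase while the beam is narrow. Since $V$ is even and $|V_{yy}|\le1$, we have $|V_y|\le|y|$. The Heisenberg equations then give $\partial_s\|yu\|\le\|\ep u_y\|$ and $\partial_s\|\ep u_y\|\le\|yu\|$. Both norms are $O(1/\sigma)$ initially, so both are $O(e^s)$. By parity,
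\begin{equation}
W:=V-\kappa=\tfrac12\int[\kappa(y-y')+\kappa(y+y')-2\kappa(y)]\,|u(y')|^2dy' ,
\label{W}
\end{equation}
and hence $W$ and all its $y$ derivatives are $O(e^{2s})$.

The outgoing separatrix of the potential $\kappa$ is
\[
p=w(y)=\operatorname{sgn}(y)\sqrt{2\kappa(0)-2\kappa(y)} .
\]
The function $w$ is smooth with bounded derivatives. It equals $y+O(y^3)$ near the origin and tends to $\pm c$. Also $0\le w'\le1$. Indeed $ww'=f'$ with $f=\kappa(0)-\kappa$, and $0\le f(y-f'(y))\le f-f'^2/2$.

Let $S$ solve $S_s+S_y^2/2+V=0$, with $S=\int_0^yw$ at $s=-L$. Writing $v=S_y=w+\phi$, we get
\[
(\partial_s+v\partial_y)\phi+w'\phi=-W_y,\qquad
(\partial_s+v\partial_y)\phi_y+2w'\phi_y=-W_{yy}-w''\phi-\phi_y^2 .
\]
Integrate along characteristics, using $w'\ge0$. This gives $\phi=O(e^{2s})$. By continuity it also gives $\phi_y=O(e^{2s})$ for $s\le s_1$, where $s_1<\min(\tau,0)$ is sufficiently negative and independent of $\sigma$. For $n\ge2$, the equation for $\partial_y^n\phi$ is linear, with damping $(n+1)(w'+\phi_y)$ and, by induction, a source $O(e^{2s})$. Therefore $S$ is smooth on the whole line up to $s_1$, and
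\begin{equation}
|\partial_y^n\phi|\le C_ne^{2s},\qquad -L\le s\le s_1 .
\label{phi}
\end{equation}

Label the characteristics by $X^\ep(-L,a)=a/\sigma$. They solve $X^\ep_{ss}=-V_y(s,X^\ep)$, which continues them to all $s$. Since $|V_y|\le|y|$ and $|w|\le|y|$, the function $Y^\ep=e^{-s}X^\ep$ satisfies $|Y^\ep|\le|a|$.

Write $\mathcal O(r)$ for a function whose $a$ derivative of each order $n\ge0$ is bounded by $C_n\ja^{C_n}r$. For $s\le s_1$ we have $Y^\ep_s=e^{-s}v(s,e^sY^\ep)-Y^\ep$. By Eq.~(\ref{phi}) and parity, the right side is $e^{2s}$ times a function of $Y^\ep$ that is polynomially bounded with all its derivatives. The linearized equation has coefficient $v_y-1$, which is at most $C\min(1,e^{2s}\ja^2)$ in modulus, and
\begin{equation}
\int_{-\infty}^{\tau}\min(1,e^{2s}\ja^2)\,ds\le C+\ln\ja .
\label{log}
\end{equation}
Thus $(Y^\ep_a)^{\pm1}\le C\ja^C$, and successive differentiation gives
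\begin{equation}
Y^\ep=a+\mathcal O(e^{2s}),\qquad (Y^\ep_a)^{-1/2}=1+\mathcal O(e^{2s}),\qquad s\le s_1 .
\label{Y}
\end{equation}

Next we find the amplitude. We separate transport from diffraction, as Ref.~\cite{SVT} does for linear packets. The unitary substitution $u(s,X^\ep)=J^{-1/2}b(s,a)e^{iS/\ep}$, with $J=X^\ep_a$, turns Eq.~(\ref{scaled}) exactly into
\begin{equation}
b_s=\frac{i\ep}2J^{-1/2}\partial_aJ^{-1}\partial_a(J^{-1/2}b)=\frac{i\ep}{2}e^{-2s}b_{aa}+\ep Qb .
\label{b}
\end{equation}
By Eq.~(\ref{Y}), $Q$ is a second-order operator with coefficients $\mathcal O(1)$. Initially $b=e^{-i\gamma a^2/2}\psi_0+O(\ep)$ in the Schwartz class. Because $\ep e^{-2s}=e^{-2t}/\gamma$, the first term generates the operators $e^{i\alpha\partial_a^2}$ with $0\le\alpha\le1/4\gamma$. These are uniformly bounded on that class.

Each Duhamel iteration in $\ep Q$ therefore gains a factor $\ep L$. Let $b^{(N)}$ be the sum of the first $N$ terms. Its residual is $O(\ep^NL^{N-1})$ and the exact evolution is unitary, so
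\begin{equation}
\|b-b^{(N)}\|\le C(\ep L)^N,\qquad b^{(N)}=g+O(\ep L+\ep e^{-2s})\ \text{ in the Schwartz class}.
\label{bN}
\end{equation}
At $s=s_1$, Eqs.~(\ref{phi}), (\ref{Y}) and (\ref{bN}) prove (B), and also the statement about the amplitude in (C).

We now close the self-consistency. Define the force error $F$ by $-V_y=-\int\kappa'(y-X^\ep(s,a'))\,d\mu(a')+F$. Then
\begin{equation}
|F(s,y)|\le C(\ep+\ep Le^{2s})\,|y|,\qquad -L\le s\le\tau .
\label{F}
\end{equation}
For $s\le s_1$, put $y'=X^\ep(s,a')$ in Eq.~(\ref{W}). The bracket and its $y$ derivatives are $O(a'^2e^{2s})$. By Eq.~(\ref{bN}), replacing $|b|^2$ by $|g|^2$ changes $W$ and its derivatives by $O(\ep+\ep Le^{2s})$. For $s\ge s_1$ the same bound follows from Eq.~(\ref{egorov}), applied to translates of the derivatives of $\kappa$. The factor $|y|$ appears because $F$ is odd.

Let $\mathcal N(y)=-\kappa'(y)-y$, so that $|\mathcal N'(y)|\le C\min(1,y^2)$. By variation of constants, an odd solution $X=e^sY$ of Eq.~(\ref{rays}), with $|Y|\le|a|$ and $Y\to a$ as $s\to-\infty$, is characterized by
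\begin{equation}
Y(s,a)=a+\frac12\int_{-\infty}^s(1-e^{2(r-s)})\,e^{-r}\!\int\mathcal N\big(e^r[Y(r,a)-Y(r,a')]\big)\,d\mu(a')\,dr .
\label{fixed}
\end{equation}
Extend $Y^\ep$ by $a$ for $s<-L$. It satisfies Eq.~(\ref{fixed}) up to $C\ep L\ja^3$. Indeed, $F$ contributes $C\ep L|a|$. The range $r<-L$ and the difference $w(a/\sigma)-a/\sigma$ in the initial tilt each contribute $C\ep\ja^3$.

Take two functions bounded by $|a|$ that satisfy Eq.~(\ref{fixed}) up to $\delta\ja^3$. Let $\Delta$ be the modulus of their difference, and let $M(s)=\int\ja^2\Delta\,d\mu$. Then
\[
\Delta(s,a)\le2\delta\ja^3+C\int_{-\infty}^s\min(1,e^{2r}\ja^2)\,\Delta(r,a)\,dr+C\ja^2\int_{-\infty}^se^{2r}M(r)\,dr .
\]
Gronwall's lemma and Eq.~(\ref{log}) give $\Delta\le C\ja^C\big(\delta+\int_{-\infty}^se^{2r}M\,dr\big)$. All moments of $\mu$ are finite. Integrating in $a$ and using Gronwall's lemma again gives $M\le C\delta$, and hence $\Delta\le C\delta\ja^C$.

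The family $Y^\ep$ is thus Cauchy, and its limit is the unique solution of Eq.~(\ref{fixed}) bounded by $|a|$. Integrating Newton's equation once to estimate the tilt, we obtain
\begin{equation}
|X^\ep-X|+|\Xi^\ep-\Xi|\le C\ep L\ja^C,\qquad -L\le s\le\tau .
\label{rate}
\end{equation}
All $a$ derivatives are locally bounded, by Eq.~(\ref{Y}) and (A). Interpolation then gives their convergence at the rate $\ep^{1-\eta}$.

It remains to study the tails, where the ears originate. Let $\theta(y)=\ln y+\int_0^y[1/w(y')-1/y']\,dy'$ and $h=\theta^{-1}$. Then $h'=w(h)$ and $h(r)=c\max(r,0)+O(1)$. Equation~(\ref{phi}) and parity give $v=w\,[1+O(e^{2s})]$. For $a>0$ and $s\le s_1$ it follows that
\begin{equation}
\theta(X^\ep)=\theta(a/\sigma)+s+L+O(e^{2s}),\qquad \theta(X)=s+\ln a+O(e^{2s}).
\label{theta}
\end{equation}
The tilts are bounded up to $s=\tau$, and $\theta(y)\ge\ln y$. So at each $s$, $X^\ep\to\infty$ as $a\to\infty$, uniformly in $\ep$. The ray energy
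\begin{equation}
\mathcal E=\tfrac12\Xi^2+\kappa(X)-\kappa(0)\quad\text{obeys}\quad \mathcal E_s=-\Xi\,W_y(s,X)
\label{energy}
\end{equation}
and vanishes initially. This holds both for the exact rays and for the limit rays, each with its own $W$. Now $W_y=O(e^{2s})$, and the bound on $\|yu\|$ makes $W_y$ vanish uniformly as $|y|\to\infty$. Dominated convergence gives $\Xi^\ep\to c$ as $a\to\infty$, the sign being fixed by continuity from $s_1$. This completes (C).

The limit rays approach $c$ \emph{from above}. To see this, put $r=s+\ln a$ and $m=\int a^2d\mu$. By Eq.~(\ref{theta}), $X=c\max(r,0)+O(1)$ for all $s\le\tau$. In particular $e^{\lambda|X|}\le C\ja^{c\lambda}$. Taylor's formula in the limit of Eq.~(\ref{W}) then yields
\begin{equation}
|\partial_y^nW|\le C_ne^{2s-\lambda|y|},\qquad W_y=\tfrac12me^{2s}\kappa'''+O(e^{4s}).
\label{Wtail}
\end{equation}
Integrate Eq.~(\ref{energy}) in the variable $r$ and multiply by $a^2=e^{2r-2s}$. The integrand is bounded by $Ce^{2r-c\lambda\max(r,0)}$, which is integrable because $c\lambda>2$. At fixed $r$, we have $X\to h(r)$ and $\Xi\to h'(r)$ as $a\to\infty$. Therefore
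\[
a^2\mathcal E(\tau,a)\to-\frac m2\int h'\kappa'''(h)\,e^{2r}dr=m\Omega,\qquad \Omega=\int\kappa''(h)\,e^{2r}dr .
\]
With $\omega(r)=w'(h(r))\in[0,1]$, the identity $\kappa'=-ww'$ gives $\kappa''(h)=-\omega^2-\omega'$. Integrating by parts,
\[
\Omega=\int\omega(2-\omega)\,e^{2r}dr>0 .
\]
Since $\kappa(X)=O(a^{-c\lambda})=o(a^{-2})$ at the exit, we conclude that
\begin{equation}
\Xi(\tau,a)=c+\frac{m\Omega}{c\,a^2}+o(a^{-2}),\qquad a\to\infty .
\label{over}
\end{equation}
The potential hill widens behind a departing ray and gives it extra energy. Hence $p_*>c$, and the maximum is attained at finite $a$, for every $\tau$.

For the Gaussian response we can say more. Keep the real solution $Y(r,a')$ fixed in Eq.~(\ref{fixed}), and let $a$ vary in a complex disc. The equation is a contraction for sufficiently negative $s$, and afterwards the rays follow an analytic force. So $\Xi(\tau,\cdot)$ is real analytic and nonconstant. Its maximizers are then finite in number and of finite order, and Eq.~(\ref{edge}) applies.

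For this response the maximum is also unique and nondegenerate at early exits $s\le s_1$. Let $D=a\partial_a$. The equation $\partial_s\theta=1+(\phi/w)(s,h(\theta))$ and Eq.~(\ref{phi}) allow us to differentiate Eq.~(\ref{theta}). We get $DX=w(X)[1+O(e^{2s})]$, and all $D^nX$ and $D^n\Xi$ with $n\ge1$ are bounded. By Eqs.~(\ref{energy}) and (\ref{Wtail}), $D^n\mathcal E=O(a^{-2})$. The limit $a^2\mathcal E\to m\Omega$ holds as $r\to\infty$, uniformly in $s\le s_1$, so interpolation gives $a^2D\mathcal E\to-2m\Omega$.

At a critical point of $\Xi$ we have $D\mathcal E=\kappa'(X)DX$. For large $r$ this forces $a^{-2}=O(|\kappa'(X)|)$, and hence
\[
D^2(\Xi^2/2)=-\kappa''(X)(DX)^2+O(|\kappa'(X)|).
\]
Because $\kappa''/|\kappa'|\to\infty$, this is negative for $r$ above some $r_0$. For $r\le r_0$ and sufficiently negative $s$, we have $\Xi_a=(w'+\phi_y)X_a>0$. Every critical point with $a>0$ is then a nondegenerate maximum, so there is only one. We have proved the first result.

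\begin{quote}\emph{Assume Eq.~(\ref{kernel}), and fix an even Schwartz input, $\gamma>0$ and any real $\tau$. As $\sigma\to\infty$, the far field of Eq.~(\ref{nls}) at $z=(\ln\sigma+\tau)/\gamma$ is given by Eq.~(\ref{bulk}), with the amplitude (\ref{g}) and the rays (\ref{fixed}). It is $O(\ep^N)$ outside the edges $\pm k_*$, where $k_*=\gamma\sigma p_*>\sqrt{2PK(0)}$.}

\emph{For Gaussian response and input, the edges carry ears of the form (\ref{edge}) at every $\tau$, with intensity at least of order $\ep^{-1/3}$. For $\tau$ below some $\tau_0$ these are the only caustics, they have the Airy form (\ref{airy}), and at leading order the undulations fill exactly the bands $\sqrt{2PK(0)}<|k|<k_*$.}
\end{quote}

\noindent The proof of Eqs.~(\ref{bulk}) and (\ref{edge}) does not require $X_a>0$ after $s_1$, so they hold on both sides of any shock point.\\

\noindent We now turn to the exponential response $K=e^{-|x|/\sigma}/2\sigma$ of Ref.~\cite{Gentilini}, on which Ref.~\cite{BGC} is based. Here $\kappa=e^{-|y|}$ and $\gamma^2=P/2\sigma^3$. We fix $\sigma$ and $t$, let $P\to\infty$, and take the Gaussian input. The rays start at rest from $X=a$, with $g=\sqrt{\rho_0}$ and $\rho_0(a)=\sigma\pi^{-1/2}e^{-\sigma^2a^2}$. The potential satisfies
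\[
0<V\le1,\qquad |V_y|\le V,\qquad V_{yy}=V-2|u|^2 .
\]
Until the limit rays cross, their Jacobian $J=X_a$ therefore obeys
\begin{equation}
J_{tt}+VJ=2\rho_0,\qquad J(0)=1,\qquad J_t(0)=0,
\label{J}
\end{equation}
where $V$ is the limit potential evaluated on the ray. Sturm comparison gives $\cos t\le J\le1+\rho_0t^2$ for $t<\pi/2$. The shock time $t_s$, at which $\inf J$ first vanishes, is thus at least $\pi/2$.

To verify (A)--(C) we use Grenier's method \cite{Grenier}. Write $u=Ae^{iS/\ep}$ with complex $A$ and $v=S_y$, where
\[
v_t+vv_y+\kappa'*|A|^2=0,\qquad A_t+vA_y+\tfrac12v_yA=\tfrac{i\ep}2A_{yy},
\]
and $(v,A)=(0,g)$ initially. Convolution with $\kappa'$ gains one derivative, and the term with $\ep$ is skew-adjoint. For $n\ge1$, the Sobolev norm $E_n=\|v\|_{H^{n+1}}+\|A\|_{H^n}$ therefore satisfies $E_n'\le C(\|v_y\|_\infty+\|A\|_\infty)E_n$.

At $\ep=0$ we have $v_y=J_t/J$ and $|A|^2=\rho_0/J$, so this solution is smooth for $t<t_s$. The same norm of the difference between the two solutions satisfies $\tilde E_n'\le C(\tilde E_n+\tilde E_n^2+\ep)$, and is hence $O(\ep)$. It follows that $V$, with all its derivatives, is within $O(\ep)$ of the limit potential. Since $v$ vanishes at infinity, (A)--(C) hold on $[0,t]$ with $c=0$.

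We can now count the ears. Fix $0<t<\pi/2$. Along a ray let $G''+VG=0$, with $G(t)=1$ and $G'(t)=0$. Then $\cos(t-r)\le G(r)\le1$ on $[0,t]$. Multiplying the equations for $J-1$ and $J_a$ by $G$ and integrating gives
\begin{equation}
\Xi_a=\int_0^tG\,(2\rho_0-V)\,dr,\qquad \Xi_{aa}=\int_0^tG\,(2\rho_0'-V_yJ^2)\,dr .
\label{Xi}
\end{equation}
At a critical point $a\ge0$ we have $\int GV=2\rho_0\int G$, so $2\rho_0\le1$. This implies
\[
\sigma a\ge\ell:=\sqrt{\ln(2\sigma/\sqrt\pi)},\qquad J^2\le(1+\pi^2/8)^2<5 .
\]
Using $|V_y|\le V$ and $\rho_0'=-2\sigma^2a\rho_0$, we find
\[
\Xi_{aa}\le2\rho_0\,(5-2\sigma\ell)\int_0^tG\,dr<0\qquad\text{for }\sigma\ge3 .
\]
Every critical point is thus a nondegenerate maximum. Since $\Xi(0)=\Xi(\infty)=0$ and $\Xi_a(0)>0$, there is exactly one.

Equation~(\ref{Xi}) also gives $(2\rho_0-1)\sin t\le\Xi_a\le2\rho_0t$ for $0\le a<\ell/\sigma$. Together with $|V_y|\le1$, this bounds the edge and the intensity carried by these inner rays:
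\begin{equation}
\Big(\operatorname{erf}\ell-\frac\ell\sigma\Big)\sin t\le p_*\le t,\qquad
\frac1{2t}\le\frac{\rho_0}{\Xi_a}\le\frac1{(2-1/\rho_0)\sin t}.
\label{plateau}
\end{equation}
This proves the second result.

\begin{quote}\emph{For the exponential response and Gaussian input, Eq.~(\ref{bulk}) holds as $P\to\infty$ at fixed $\sigma$ and fixed $\gamma z\in(0,t_s)$, and $t_s\ge\pi/2$. If $\sigma\ge3$ and $0<\gamma z<\pi/2$, the far field has exactly two ears, of the Airy form (\ref{airy}). Exactly two rays interfere at every $0<|p|<p_*$, and the bounds (\ref{plateau}) hold.}
\end{quote}

\noindent The RHO constant used for this medium in Refs.~\cite{BGC,Gentilini} is $\gamma_0=(P/\sqrt\pi\sigma^2)^{1/2}$. Our range extends to $\gamma_0z\approx1.67\sqrt\sigma$. It thus contains any given number of Gamow decay lengths when the nonlocality is high, and in this range the profile forms before any ray crossing. For large $\sigma$ and small $t$, Eq.~(\ref{plateau}) gives a flat plateau of half-width $k_*\simeq Pz/2\sigma^2$. This is the quantity that the window had to supply.\\

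\noindent These results change the predicted dependence on power. The windowed GV has a Fresnel edge. Its overshoot above the plateau is bounded, and its fringes have the scale $\sqrt{\gamma_0}\propto P^{1/4}$. By Eq.~(\ref{airy}), the dark fringes next to an ear lie instead at
\begin{equation}
k_n=k_*-\alpha_n\Big(\frac{\gamma\beta}{\sigma}\Big)^{1/3}[1+o(1)],
\label{fringes}
\end{equation}
where $-\alpha_n$ are the zeros of Ai. At fixed $\sigma$ and $\gamma z$, both their spacing and the ratio of the ear to the plateau grow as $P^{1/6}$. No choice of window width reproduces this limit. Away from the ears, Eq.~(\ref{bulk}) gives the period $2\pi/(\sigma|X_1-X_2|)$ in $k$, which is independent of $P$ in the same limit.

For small $t$, Eq.~(\ref{Xi}) gives $\beta\propto t$, and the scale in Eq.~(\ref{fringes}) reduces to the thin-sample law $(Pz)^{1/3}$. In a sample of fixed length $t$ varies with $P$, so the spacing need not be a pure power. The exponent $1/4$ fitted in Ref.~\cite{BGC} lies between $1/6$ and $1/3$. We have made no comparison with those data.\\

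\noindent In conclusion, the edge, the ears and the internal undulations all follow from the nonlocal nonlinear Schr\"odinger equation. For a smooth response the Gamow coefficients fix the weight of the rays, and the interaction of the rays produces the caustics. Our analysis is restricted to one transverse dimension without loss. The estimates are not uniform as $\tau\to\pm\infty$, and they allow further internal caustics at large $\tau$. For the exponential response, the wave field after $t_s$ remains an open problem.

\end{document}
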